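\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title[Frequently hypercyclic algebras]{Frequently hypercyclic algebras for backward shifts under the Cauchy product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that MacLane's operator on $H(\C)$ and Rolewicz's operators on the convolution algebra $\ell^1$ have dense, free, infinitely generated algebras whose non-zero elements are all frequently hypercyclic. For weights of monotone modulus we determine exactly which weighted backward shifts on these two spaces have such an algebra. On both spaces there are chaotic shifts without any frequently hypercyclic algebra.
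\end{abstract}

\maketitle

A vector is hypercyclic for an operator $T$ on a Fr\'echet space $X$ if its orbit visits every non-empty open set. Bayart and Grivaux \cite{BG} asked that these visits be frequent, which leads to the set
\[
FHC(T)=\big\{x:\underline{\operatorname{dens}}\{n:T^nx\in U\}>0\text{ for all open }U\neq\varnothing\big\}
\]
of frequently hypercyclic vectors. If $X$ is an algebra, a non-zero subalgebra whose non-zero elements are all (frequently) hypercyclic is called a \emph{(frequently) hypercyclic algebra} for $T$.

The test cases for the existence of such algebras have been MacLane's operator $Df=f'$ on the space $H(\C)$ of entire functions and Rolewicz's operators $\lambda B$, $|\lambda|>1$, on $\ell^1$. Shkarin \cite{Sh} and Bayart and Matheron \cite[Theorem 8.26]{BM} found a hypercyclic algebra for $D$. Hypercyclic algebras that are not finitely generated are due to B\`es and Papathanasiou \cite{BP} and to Falc\'o and Grosse-Erdmann \cite{FG1}. The latter authors treat all mixing weighted backward shifts on a class of sequence algebras that includes $\ell^1$ and $H(\C)$ with the Cauchy product. Bayart, Costa J\'unior and Papathanasiou \cite{BCP} then weakened mixing to hypercyclicity, enlarged the class of spaces, and obtained dense algebras.

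Much less is known about frequent hypercyclicity. Under coordinatewise multiplication neither $D$ nor $\lambda B$ has a frequently hypercyclic algebra \cite{FG2}, although some weighted shift on $c_0$ has one \cite{BCP}. For the Cauchy product the best result we know of is again in \cite{BCP}: $D$ and $\lambda B$ have algebras of \emph{upper} frequently hypercyclic vectors. Its proof uses Baire's theorem and does not extend to lower density, since $FHC(T)$ is meagre.

Here we prove that, under the Cauchy product, $FHC(D)$ and $FHC(\lambda B)$ contain, apart from zero, a dense algebra with infinitely many free generators. It is then natural to ask whether the same is true of every frequently hypercyclic weighted shift on $\ell^1$ or $H(\C)$. We show that the answer is negative on both spaces, and we solve the problem completely when the moduli of the weights are monotone. On $\ell^1$, frequent hypercyclicity then does suffice. On $H(\C)$, a slow growth condition on $\log|w_n|$ is necessary and sufficient. We do not obtain a characterization for arbitrary weights.

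The idea of linearizing a power by adding one suitable monomial goes back to \cite{Sh} and \cite{BM}; see also \cite[Lemma 3.3]{FG1}. In those papers each monomial serves for one visit. We let it serve for a positive proportion of all times in a long interval, and for many powers at once, by solving a non-linear interpolation problem. For weights tending to $1$ we combine this with the principle, familiar from the work of Chover, Ney and Wainger \cite{CNW}, that a convolution of slowly decreasing sequences is governed by the terms with a single large index. As in \cite{FG2}, our negative results start from the fact that consecutive visiting times have bounded ratios.

Section \ref{s1} fixes the notation. Section \ref{s2} gives a sufficient condition on general Fr\'echet sequence algebras, which covers $D$ and $\lambda B$. Section \ref{s3} treats monotone weights on $\ell^1$, and Section \ref{s4} contains the counterexamples and the characterization on $H(\C)$.

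\section{Notation and terminology}\label{s1}

We identify a sequence $f=(f(p))_{p\ge0}$ with the power series $\sum f(p)z^p$, so that $e_n=z^n$. All products are Cauchy products. A \emph{Fr\'echet sequence algebra} is an algebra $X$ of sequences that is a Fr\'echet space under an increasing sequence of submultiplicative seminorms $\|\cdot\|_q$, with continuous coordinates. We always assume that $(e_n)_n$ is a basis of $X$.

Given non-zero complex numbers $w_n$, $n\geq1$, we put $v_0=1$ and
\[
v_n=w_1\cdots w_n,\quad u_n=|v_n|^{-1},\quad s_n=\log|w_n|,\quad \phi(n)=\log|v_n|.
\]
The weighted backward shift $T=B_w$, assumed to be an operator on $X$, and its right inverse $S$ on the polynomials satisfy
\[
(T^nf)(j)=\frac{v_{n+j}}{v_j}f(n+j),\qquad S^ne_j=\frac{v_j}{v_{n+j}}e_{n+j}.
\]
On $\ell^1$ and $H(\C)$ the shift is chaotic, mixing and frequently hypercyclic if $\sum u_n\|e_n\|_q<\infty$ for all $q$ \cite[Chapters 4 and 9]{GP}. On $\ell^1$ the condition $\sum u_n<\infty$ is also necessary for frequent hypercyclicity \cite{BR}.

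For real $t$ and a power or Laurent series $f$ we write
\[
|f|_t=\sum_p|f(p)|e^{tp}.
\]
This norm is submultiplicative. Let $\Lambda_m=\{\alpha\in\N_0^m:1\le|\alpha|\le m\}$, viewed as a subset of $\Lambda_{m+1}$, and let $x^\alpha=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$. A polynomial is \emph{rational} if its coefficients lie in $\mathbb Q+i\mathbb Q$. Throughout, $(g_i)_{i\geq1}$ is a dense sequence of polynomials in $X$.

We say that $T$ has a \emph{dense free frequently hypercyclic algebra} if there is a dense sequence $x=(x_i)_{i\ge1}$ in $X$ such that $P(x)\in FHC(T)$ for every non-zero polynomial $P$ in finitely many variables with $P(0)=0$. The $x_i$ are then algebraically independent, so the algebra they generate is not finitely generated.

A subset of $\N$ is \emph{log-syndetic} if, for some $K$, it meets $[N,KN]$ for all large $N$. Sets of positive lower density are log-syndetic. We will use the following result of Bayart and Grivaux; see \cite[Lemma 9.5]{GP}.

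\begin{lemma}\label{sets}
Given positive integers $N_l$, $l\geq1$, there are pairwise disjoint sets $A_l\subset\N$ of positive lower density such that $\min A_l\ge N_l$ and $|a-a'|\ge N_l+N_{l'}$ for distinct $a\in A_l$, $a'\in A_{l'}$.
\end{lemma}

\section{Shifts on Fr\'echet sequence algebras}\label{s2}

We begin by prescribing coefficients of several monomials simultaneously.

\begin{lemma}\label{interp}
For every $m\geq1$ there is $\kappa_m\ge1$ with the following property. Let $t\in\mathbb R$, $H\ge1$ and $\nu\in\N^m$. Let $I_\alpha$, $\alpha\in\Lambda_m$, be finite sets such that the sets $J_\alpha=I_\alpha-\alpha\cdot\nu$ are pairwise disjoint subsets of $\N$, with union $J$. Let $f_1,\dots,f_m$ and $b_\alpha$, $\alpha\in\Lambda_m$, be polynomials with $|f_i|_t,|b_\alpha|_t\le H/\kappa_m$, where $b_\alpha$ is supported in $I_\alpha$. Then there are polynomials $h_i$, supported in $\nu_i+(J\cup\{0\})$, such that $|h_i|_t\le2H$ and $(f+h)^\alpha$ agrees with $b_\alpha$ on $I_\alpha$ for all $\alpha\in\Lambda_m$.
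\end{lemma}

\begin{proof}
Let $Z_i=He^{-t\nu_i}z^{\nu_i}$. Division by $Z_i$ divides the norm $|\cdot|_t$ by $H$, so the Laurent polynomials $F_i=f_i/Z_i$ and $b_\alpha/Z^\alpha$ have norm at most $\varepsilon=1/\kappa_m$. Let $\Pi_\alpha$ denote restriction to $J_\alpha$, and choose $i(\alpha)$ with $\alpha_{i(\alpha)}\ge1$. For $g$ supported in $J$ put
\[
G_i=\sum_{\alpha:\,i(\alpha)=i}\frac{\Pi_\alpha g}{\alpha_i},\qquad h_i=Z_i(1+G_i).
\]
Then $|G_i|_t\le|g|_t$ and, by disjointness, $\Pi_\alpha\sum_i\alpha_iG_i=\Pi_\alpha g$.

Write $\prod_i(1+\zeta_i)^{\alpha_i}=1+\sum_i\alpha_i\zeta_i+Q_\alpha(\zeta)$, where $Q_\alpha$ has only terms of degree at least two. Since $f_i+h_i=Z_i(1+F_i+G_i)$ and $0\notin J$, the required identities are equivalent to
\[
g=\sum_{\alpha\in\Lambda_m}\Pi_\alpha\Big(\frac{b_\alpha}{Z^\alpha}-\sum_i\alpha_iF_i-Q_\alpha(F+G)\Big).
\]
There is $C\ge1$, depending only on $m$, such that for $\varepsilon\le\rho\le1$ the right-hand side has norm at most $C(\varepsilon+\rho^2)$ and Lipschitz constant at most $C\rho$ on the ball $|g|_t\le\rho$. For $\rho=1/(2C)$ and $\varepsilon=\rho^2$ it is a contraction of this ball, and its fixed point gives the $h_i$.
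\end{proof}

We fix some data. Let $(\alpha^{(l)},y_l)_{l\ge1}$, with $\alpha^{(l)}\in\Lambda_l$, run infinitely often through every pair consisting of a non-zero multi-index and a rational polynomial. Put $y_{l,\alpha}=y_l$ if $\alpha=\alpha^{(l)}$, and $y_{l,\alpha}=0$ otherwise. Let $\theta_1,\theta_2,\ldots\in(1,2)$ be linearly independent over $\mathbb Q$, and choose $\delta_l\in(0,\frac12]$ with $|(\alpha-\beta)\cdot\theta|\ge3\delta_l$ for distinct $\alpha,\beta\in\Lambda_l$. The next lemma supplies the blocks from which our vectors are built.

\begin{lemma}\label{block}
Suppose that $\sum u_n\|e_n\|_q<\infty$ for all $q$. There are constants $K_r\geq1$ and $c_l,\rho_l>0$ with the following property. Let $r\geq1$, $\gamma\ge K_r$ and $\gamma'\ge4\gamma$ be integers, let $t\in\mathbb R$, let $f_1,\dots,f_r$ be polynomials, and let
\begin{equation}\label{H}
H\ge K_r\Big(1+\max_i|f_i|_t+\sum_{\gamma\le p<\gamma'}u_pe^{tp}\Big).
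\end{equation}
Then there are polynomials $h_1,\dots,h_r$ supported in $[\gamma,\gamma')$ and sets of integers $E_1,\dots,E_r\subset[\gamma,\gamma'/2]$ such that, for $i,l\le r$:
\begin{enumerate}[label=\textup{\textbf{B.\arabic*}}]
\item\label{B1} $|h_i|_t\le2H$;
\item\label{B2} $\card(E_l\cap[0,N])\ge c_lN$ whenever $\rho_l\gamma\le N\le\gamma'$;
\item\label{B3} if $x_1,\dots,x_r\in X$ agree with $f_1+h_1,\dots,f_r+h_r$ on $[0,\gamma')$, then for $n\in E_l$ and $\alpha\in\Lambda_l$,
\begin{equation}\label{tail}
\|T^nx^\alpha-y_{l,\alpha}\|_l\le\frac1l+\sum_{j\ge\delta_l\gamma}|x^\alpha(n+j)|\frac{u_j}{u_{n+j}}\|e_j\|_l.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_l=\max_j|y_l(j)v_j|$, and choose an integer $M_l>\deg y_l$, $M_l\geq1$, with $Y_l\sum_{j\ge M_l}u_j\|e_j\|_l\le1/l$. Take $K_r$ so large that $K_r\ge\kappa_r\max(1,Y_l)$ and $\delta_lK_r\ge\max(2l,M_l)$ for $l\le r$. Let $A_l$ be given by Lemma \ref{sets} for $N_l=2l+2$.

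The \emph{windows of level $l\le r$} are the intervals of integers
\[
W=[a\gamma,a\gamma+2\delta_l\gamma),\qquad a\in A_l,\quad (a+1)\gamma\le\gamma'/2.
\]
Let $E_l$ consist of the multiples of $M_l$ in the left halves $[a\gamma,a\gamma+\delta_l\gamma)$ of these windows. Each window contains at least $\delta_l\gamma/(2M_l)$ points of $E_l$. As $A_l$ has positive lower density, \ref{B2} holds with suitable $c_l,\rho_l$.

Put $\nu_i=\lfloor\theta_i\gamma\rfloor$. For $W$ as above and $\alpha\in\Lambda_l$, the set $W-\alpha\cdot\nu$ lies in $[(a-2l)\gamma,(a+1)\gamma)$. These intervals lie in $\N$ and are disjoint for different $a$. For a fixed window and distinct $\alpha,\beta\in\Lambda_l$ the translates are also disjoint, since $|(\alpha-\beta)\cdot\nu|\ge3\delta_l\gamma-2l\ge2\delta_l\gamma$.

For $\alpha\in\Lambda_r$ let $I_\alpha$ be the union of the windows of all levels $l\le r$ with $\alpha\in\Lambda_l$, and let
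\[
b_\alpha=\sum_{l\le r}\sum_{n\in E_l}S^ny_{l,\alpha}.
\]
The summands have disjoint supports, and $|b_\alpha(p)|\le Y_lu_p$ on windows of level $l$. By \eqref{H}, Lemma \ref{interp} applies with $m=r$. It gives polynomials $h_i$ that satisfy \ref{B1} and are supported in $[\gamma,2\gamma+\gamma'/2)\subset[\gamma,\gamma')$.

In the situation of \ref{B3}, $x^\alpha$ agrees with $b_\alpha$ on $[n,n+\delta_l\gamma)$. Hence $(T^nx^\alpha)(j)$ equals $y_{l,\alpha}(j)$ for $j<M_l$ and has modulus at most $Y_lu_j$ for $M_l\le j<\delta_l\gamma$. This proves \eqref{tail}.
\end{proof}

We call $n\in E_l$ a \emph{good time of level $l$} for $x$ if the series in \eqref{tail} is at most $1/l$ for all $\alpha\in\Lambda_l$. If $P\ne0$, $P(0)=0$ and $U\ne\varnothing$ is open, then there is a level $l$ such that
\begin{equation}\label{good}
T^nP(x)\in U\quad\text{for every good time $n$ of level $l$.}
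\end{equation}
Indeed, let $P$ have the coefficient $c\ne0$ at $\alpha$, choose a rational polynomial $y$ with $cy\in U$, and take $l$ large with $(\alpha^{(l)},y_l)=(\alpha,y)$.

We now turn to the conditions on the weight.

\begin{definition}
Let $\sigma(n)=\phi(n)/n$, $\tau(y)=\inf_{n\ge y}\sigma(n)$ and $\tau_\infty=\liminf\sigma(n)$. Given an integer $\lambda\ge2$, we call $N\in\N$ \emph{$\lambda$-flat} if
\[
\sigma(p)\le(1+1/\lambda)\,\tau(N/\lambda)\quad\text{for }N/\lambda\le p\le\lambda N.
\]
\end{definition}

\begin{theorem}\label{main}
Let $B_w$ be a weighted backward shift on a Fr\'echet sequence algebra $X$. Suppose that
\begin{enumerate}[label=\textup{\textbf{W.\arabic*}}]
\item\label{W1} $0<\tau_\infty\le\infty$, and $\limsup_n\frac1n\log\|e_n\|_q<\tau_\infty$ for every $q$;
\item\label{W2} there is $C>0$ such that $s_n\le C\tau(n)$ for all large $n$;
\item\label{W3} for every $\lambda$, the set of $\lambda$-flat integers is log-syndetic.
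\end{enumerate}
Then $B_w$ has a dense free frequently hypercyclic algebra.
\end{theorem}

\begin{proof}
By \ref{W1}, Lemma \ref{block} is available. By \ref{W2} we have $\phi(n)-\phi(n-1)\le C\phi(n)/n$ for large $n$. Hence $\phi(2n)=O(\phi(n))$ and
\begin{equation}\label{doubling}
\tau(2y)=O(\tau(y))\quad\text{as }y\to\infty.
\end{equation}

\emph{The construction.} Choose increasing numbers $\Gamma_r\ge\max(K_r,r^8)$ with $\Gamma_r\ge\sum_p|g_i(p)|\max(1,|v_p|)$ for $i\le r$. Starting from a large integer $\gamma_0\ge\Gamma_4$, let $r_k$ be the largest $r\ge5$ such that $\gamma_k\ge\Gamma_r$ and $\gamma_k$ is $r^4$-flat; put $r_k=4$ if there is none. Then set $\gamma_{k+1}=r_k\gamma_k$ and $t_k=\tau(\gamma_k)>0$.

Let $\psi$ be the continuous function that vanishes on $[0,\gamma_0]$ and has slope $t_k$ on $[\gamma_k,\gamma_{k+1}]$. It is convex, $\psi(p)\le\phi(p)$ for $p\ge\gamma_0$, and $\chi(y)=\psi(y)/y$ increases to $\tau_\infty$. With $D_k=\exp(t_k\gamma_k-\psi(\gamma_k))\ge1$ we have
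\[
e^{t_kp}\le D_ke^{\psi(p)}\quad(p\ge0),\qquad\text{with equality on }[\gamma_k,\gamma_{k+1}].
\]
We construct inductively polynomials $h_{i,k}$ supported in $[\gamma_k,\gamma_{k+1})$, with $h_{i,k}=0$ for $i>r_k$, such that
\begin{equation}\label{hik}
\sum_p|h_{i,k}(p)|e^{\psi(p)}\le2e^{\sqrt{\gamma_k}}.
\end{equation}
To this end we apply Lemma \ref{block} on $[\gamma_k,\gamma_{k+1})$ with
\[
r=r_k,\quad t=t_k,\quad f_i=g_i+\sum_{j<k}h_{i,j},\quad H=D_ke^{\sqrt{\gamma_k}}.
\]
Since $\gamma_j\le\gamma_k/4$ for $j<k$, the right-hand side of \eqref{H} is at most
\[
\gamma_kD_k\big(1+\gamma_k+2ke^{\sqrt{\gamma_k}/2}+\gamma_k^2\big),
\]
which is at most $H$ if $\gamma_0$ is large enough. Then \ref{B1} is exactly \eqref{hik}.

Put $x_i=g_i+\sum_kh_{i,k}$. We have $|(x_i-g_i)(p)|\le2e^{\sqrt p-\psi(p)}$, and for $i\ge5$ these coefficients vanish when $p<\Gamma_i$. By \ref{W1}, $x_i\in X$ and $x_i-g_i\to0$, so $(x_i)_i$ is dense. Moreover, the convexity of $\psi$ gives
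\begin{equation}\label{coef}
|x^\alpha(p)|\le\exp\big(C_l\sqrt p-p\chi(p/l)\big),\qquad\alpha\in\Lambda_l,\ p\ge1.
\end{equation}

\emph{Lower bounds for $\chi$.} Fix $l$, and let $\gamma_j<y<\gamma_{j+1}$. If $r_j>4$, flatness gives $t_j\ge(1-r_j^{-4})\tau(y)$. If $r_j=4$, then \eqref{doubling} bounds $t_j$ below by a fixed multiple of $\tau(y)$. Using \eqref{doubling} again we find $c>0$ with
\begin{equation}\label{chi1}
\chi(p/l)\ge c\,\tau(p)\quad\text{for large }p.
\end{equation}
Now let $k$ be large with $r=r_k\ge\max(5,l)$, and write $\gamma=\gamma_k$, $\tau_0=\tau(\gamma/r^4)$. If $y\ge\gamma/r^3$ and $\gamma_j<y<\gamma_{j+1}$, then $t_j\ge(1-r^{-4})\tau_0$. For $r_j>r$ this was just seen, and for $r_j\le r$ it holds because $\gamma_j\ge\gamma/r^4$. Integrating, we obtain
\begin{equation}\label{chi2}
\chi(p/l)\ge(1-2l/r^3)\tau_0\quad\text{for }p\ge\gamma.
\end{equation}

\emph{Good times.} We claim that there is $\rho\ge\max(5,l,\rho_l)$ such that, whenever $r_k\ge\rho$ and $k$ is large, all points of the set $E_l$ of the $k$-th block are good times. By \ref{W1} choose $\kappa\in(0,1)$ and $\tau_1\in(0,\tau_\infty)$ with $\log\|e_j\|_l\le(1-\kappa)\tau_1j$ for large $j$. For large $k$ we have $\tau_0\ge\tau_1$, since $\gamma/r^4\ge\sqrt\gamma$, and $\chi(\gamma/l)\ge\tau_1$. Let $n\in E_l$, $j\ge\delta_l\gamma$ and $p=n+j$, and let $e^{L}$ be the $j$-th term of the series in \eqref{tail}. We take $r\ge1/\delta_l$.

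If $p\le r^4\gamma$, then $\phi(p)\le(1+r^{-4})\tau_0p$, $\phi(j)\ge\tau_0j$ and $p\le2rj/\delta_l$. By \eqref{coef} and \eqref{chi2},
\[
L\le C_l\sqrt p+\tau_0\Big(\frac{3lp}{r^3}-\kappa j\Big)\le C_l\sqrt{2rj/\delta_l}-\tau_0j\Big(\kappa-\frac{6l}{\delta_lr^2}\Big).
\]
If $p>r^4\gamma$, then $n\le p/r^3$ and $\phi(p)-\phi(j)\le Cn\tau(p)$ by \ref{W2}. By \eqref{coef} and \eqref{chi1},
\[
L\le C_l\sqrt p-p\chi(p/l)\Big(\kappa-\frac{C}{cr^3}\Big).
\]
Recall that $r\le\gamma^{1/8}$. In both cases we therefore have $L\le-\kappa\tau_1j/4$ once $r$ and $k$ are large. Summing over $j\ge\delta_l\gamma$ proves the claim.

\emph{Density.} Take $\rho$ to be an integer, and let $N$ be large and $\rho^5$-flat, with $\gamma_k\le N<\gamma_{k+1}$. If $r_k<\rho$, then $N/\rho\le\gamma_k\le N$, so that $\gamma_k$ is $\rho^4$-flat and $\gamma_k\ge\Gamma_\rho$. This contradicts the definition of $r_k$. Thus $r_k\ge\rho$, and \ref{B2}, applied to $\max(N,\rho\gamma_k)$, gives at least $c_lN$ good times of level $l$ in $[0,\rho N]$. By \ref{W3} the good times of each level have positive lower density. An appeal to \eqref{good} ends the proof.
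\end{proof}

On $\ell^1$ the weights are bounded, so all three conditions hold if $\sigma(n)$ has a positive limit.

\begin{corollary}\label{rolewicz}
A weighted backward shift on $\ell^1$ with $\lim|v_n|^{1/n}>1$ has a dense free frequently hypercyclic algebra. In particular, Rolewicz's operators $\lambda B$, $|\lambda|>1$, have one.
\end{corollary}

For $w_n=n$ we have $s_n=\log n$ and $\sigma(n)=\log n-1+o(1)$, so that, for each $\lambda$, all large integers are $\lambda$-flat.

\begin{corollary}\label{maclane}
MacLane's operator $D$ on $H(\C)$, with the pointwise product of functions, has a dense free frequently hypercyclic algebra.
\end{corollary}

\section{Monotone weights on $\ell^1$}\label{s3}

Corollary \ref{rolewicz} leaves out weights such as $1+2/n$ or $1+1/\sqrt n$. Suppose for the moment that $s_n$ decreases to $0$ and that $\sum u_n<\infty$. Then $s_n>0$, $pu_p\to0$, and
\begin{equation}\label{concave}
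u_p/u_{p+q}\le e^{qs_p},\qquad p\ge1,\ q\ge0.
\end{equation}
With $c=e\sup_ppu_p$ we put
\[
\phi^*(p)=\log\frac{c}{pu_p},\qquad t(n)=\min_{1\le p\le n}\frac{\phi^*(p)}p.
\]
Then $1\le\phi^*(p)\to\infty$, and $t(n)$ decreases to $0$. We call $n$ \emph{curved} if
\[
s_np+(s_np)^{3/4}\le\phi^*(p)\quad\text{for all }1\le p\le n,
\]
and \emph{straight} otherwise. Lemma \ref{block} will be used below straight points, and a different argument on the curved ones.

\begin{lemma}\label{dich}
Under these assumptions the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $nt(n)\to\infty$. For each $r\geq1$, all large straight $n$ satisfy
\[
s_q\le(1+r^{-2})t(n),\quad\phi^*(q)\le(1+r^{-2})q\,t(n)\quad\text{for }q\ge n/r^2.
\]
\item If $n$ is curved and $1\le m\le n$, then $(t(m)-s_n)m\ge\frac12(mt(m))^{3/4}$.
\item The sums $\sum_{K\le p\le n}u_pe^{s_np}$ are bounded and tend to $0$ as $K\to\infty$, uniformly over curved $n$.
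\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0<\varepsilon<1$ and $p'=\lceil\varepsilon p\rceil$ we have
\[
(p-p')s_p\le\phi(p)-\phi(p')\le\phi^*(p)+\log(1/\varepsilon).
\]
It follows that
\begin{equation}\label{slope}
ps_p\le(1+o(1))\phi^*(p)\quad\text{as }p\to\infty.
\end{equation}
Since $t(n)\to0$, an index that realizes the minimum $t(n)$ tends to infinity with $n$. Hence $nt(n)\to\infty$ and, by \eqref{slope}, $s_n\le(1+o(1))t(n)$.

Let $n\to\infty$ through straight points, and choose $p\le n$ with $\phi^*(p)<s_np+(s_np)^{3/4}$. As $\phi^*\ge1$ and $s_n\to0$, we have $p\to\infty$, hence $s_np\to\infty$ and $\phi^*(p)\le(1+o(1))s_np$. Thus $t(n)\sim s_n$, and $s_p\sim s_n$ by \eqref{slope}. Let $q_0=\lceil n/r^2\rceil$. According as $q_0\ge p$ or $q_0<p$,
\[
\phi^*(q_0)\le\phi^*(p)+(q_0-p)s_p\quad\text{or}\quad\phi^*(q_0)\le\phi^*(p)-(p-q_0)s_n+2\log r.
\]
In either case $\phi^*(q_0)\le(1+o(1))q_0t(n)$, and then $s_{q_0}\le(1+o(1))t(n)$ by \eqref{slope}. For $q\ge q_0$ use $s_q\le s_{q_0}$ and $\phi^*(q)\le\phi^*(q_0)+(q-q_0)s_{q_0}$.

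(b) Writing $t(m)=\phi^*(p)/p$ with $p\le m$, we get $(t(m)-s_n)m\ge(s_nm)^{3/4}$. This settles the case $s_n\ge t(m)/2$. The other case follows from $mt(m)\ge1$.

(c) Let $A\ge s_1$. The indices $p\le A/s_n$ contribute at most $e^A\sum_{p\ge K}u_p$. For the others,
\[
u_pe^{s_np}\le\frac cp\exp\big(-(s_np)^{3/4}\big)\le cs_n^{-3/4}p^{-7/4},
\]
so they contribute $O(A^{-3/4})$, uniformly in $n$.
\end{proof}

\begin{theorem}\label{ell1}
Let $B_w$ be a weighted backward shift on $\ell^1$ such that $(|w_n|)_n$ is monotone. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B_w$ has a dense free frequently hypercyclic algebra;
\item $B_w$ is frequently hypercyclic;
\item $\sum_n|w_1\cdots w_n|^{-1}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by \cite{BR}. Assume (c). If $\lim|w_n|>1$ we apply Corollary \ref{rolewicz}. Otherwise $s_n$ decreases to $0$, and Lemma \ref{dich} is available.

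\emph{Step 1: stages.} We choose integers $\gamma_0\ge16$ and $8\le r_0\le r_1\le\cdots$ with $r_k\to\infty$, and put $\gamma_{k+1}=r_k\gamma_k$. Call $k$ \emph{active} if $[4\gamma_k,\gamma_{k+1}]$ contains a straight point, and let $n_k$ be the largest such point. For inactive $k$ put $n_k=4\gamma_k$. All points of $\mathcal C=\N\cap\bigcup_k(n_k,\gamma_{k+1})$ are curved. Sums over stages will run over active stages only. Set
\[
t_k=t(n_k),\quad\xi_k=t_k\gamma_k,\quad\beta_k(s)=2\exp\big(\sqrt{\xi_k}-(t_k-s)\gamma_k\big).
\]
Note that $\xi_k\ge n_kt(n_k)/r_k$. If $\gamma_0$ is large and $r_k$ grows slowly enough, then $\gamma_k$ and $\xi_k$ exceed any prescribed function of $r_k$. We use this to ensure that $\gamma_k\ge K_{r_k}$, that $2\le\xi_k\to\infty$, that Lemma \ref{dich}(a) holds for $r=r_k$ and all straight $n\ge\gamma_k$, and that \eqref{beta} and \eqref{H2} below hold.

For active $k$ and $q_k=\lceil\gamma_k/8\rceil$, Lemma \ref{dich}(a) gives $\phi^*(q_k)\le\xi_k/4$. Since $u$ decreases and $q_k\ge2q_{k-1}$,
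\begin{equation}\label{summable}
\sum_ke^{-\xi_k/4}\le\frac1c\sum_kq_ku_{q_k}\le\frac2c\sum_pu_p.
\end{equation}
If $n\in\mathcal C$ and $n>n_k$, then $(t_k-s_n)\gamma_k\ge\xi_k^{3/4}/(2r_k)$ by Lemma \ref{dich}(b). As $\xi_k$ is large, we have
\begin{equation}\label{beta}
\beta_k(s)\le e^{-\xi_k/4}\quad(s\le\tfrac23t_k),\qquad\beta_k(s_n)\le1/\xi_k\quad(n\in\mathcal C,\ n>n_k).
\end{equation}
For fixed $n\in\mathcal C$, those $k$ with $n_k<n$ and $s_n>\frac23t_k$ satisfy $s_n\gamma_k\le\xi_k\le\frac32s_n\gamma_k$. The sum of $1/\xi_k$ over any set of such $k$ is therefore at most twice its first term. With \eqref{summable}, this shows that $\sum_{K\le n_k<n}\beta_k(s_n)$ is bounded and tends to $0$ as $K\to\infty$, uniformly for $n\in\mathcal C$.

Let $\Omega(p)=2+\card\{j:L_j\le p\}$, where $L_{j+1}\ge2L_j>0$. Then $\Omega$ increases to infinity, $\Omega(2p)\le2\Omega(p)$ and $\Omega(p+q)\le\Omega(p)\Omega(q)$. If $L_j$ grows fast enough, then $\Omega(\gamma_k)\le\xi_k$, $\sum\Omega(p)^3u_p<\infty$ and, by the above and Lemma \ref{dich}(c),
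\begin{equation}\label{Omega}
\sup_{n\in\mathcal C}\Big(\sum_{p\le n}\Omega(p)^3u_pe^{s_np}+\sum_{n_k<n}\Omega(n_k)^2\beta_k(s_n)\Big)<\infty.
\end{equation}

\emph{Step 2: patterns.} Let $(i_\mu,R_\mu,y'_\mu)_{\mu\ge1}$, with $i_\mu\le\mu$, run infinitely often through every triple consisting of a positive integer, a rational Laurent polynomial and a rational polynomial. Since $1\le u_p/u_{p+1}\le e^{s_1}$, there are $d_\mu$ and $Y'_\mu$ such that, for $n\ge d_\mu$, the polynomial $R_\mu S^ny'_\mu$ is supported in $[n-d_\mu,n+d_\mu]$ and has $p$-th coefficient at most $Y'_\mu u_p$ in modulus. Choose $N_\mu\ge d_\mu+\mu$ with $\Omega(N_\mu)\ge Y'_\mu$, and let $A'_\mu$ be given by Lemma \ref{sets} for the numbers $2N_\mu$.

If $n\in A'_\mu$ and all integers of $[n-d_\mu,n+d_\mu]$ lie in $\mathcal C$, we call $R_\mu S^ny'_\mu$ the \emph{pattern at $n$}. Let $\pi_i$ be the sum of all patterns with $i_\mu=i$. The intervals carrying the patterns are disjoint, and $|\pi_i(p)|\le\Omega(p)u_p$. If $n\in A'_\mu$ and $p$ belongs to a pattern other than the one at $n$, then
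\begin{equation}\label{far}
|p-n|\ge N_\mu\quad\text{and}\quad|\pi_i(p)|\le\Omega(|p-n|)u_p.
\end{equation}

\emph{Step 3: the generators.} For active $k$ we apply Lemma \ref{block} inductively on $[\gamma_k,n_k)$, with $r=r_k$, $t=t_k$, $H=e^{\sqrt{\xi_k}}$ and
\[
f_i=g_i+\pi_i|_{[0,\gamma_k)}+\sum_{j<k}h_{i,j}.
\]
This yields blocks $h_{i,k}$, taken to be $0$ for $i>r_k$, with $|h_{i,k}|_s\le\beta_k(s)$ for $s\le t_k$.

We have to check \eqref{H}. For $1\le p\le n_k$ we have $u_pe^{t_kp}\le c/p$. Splitting at $p=1/t_k$ we get $\sum_{p\le n_k}u_pe^{t_kp}\le e\sum u_p+cr_k\xi_k$, and the patterns contribute at most $\xi_k$ times this amount. The earlier blocks with $t_k\le\frac23t_j$ have bounded total contribution, by \eqref{summable} and \eqref{beta}. The other earlier blocks satisfy $\xi_j\le4^{j-k}\xi_k$, so there are at most $\xi_k$ of them, each contributing at most $2e^{\sqrt{\xi_k}/2}$. Finally $|g_i|_{t_k}\le|g_i|_{t(1)}$. Thus \eqref{H} follows from
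\begin{equation}\label{H2}
C(r_k)\,\xi_k^2e^{\sqrt{\xi_k}/2}\le e^{\sqrt{\xi_k}},
\end{equation}
where the function $C(\cdot)$ does not depend on the choices made in Step 1.

Put $x_i=g_i+\pi_i+\sum_kh_{i,k}$. Then
\[
\|x_i-g_i\|_1\le\sum_{p\ge i}\Omega(p)u_p+\sum_{r_k\ge i}e^{-\xi_k/4}\to0,
\]
so $(x_i)_i$ is a dense sequence in $\ell^1$.

\emph{Step 4: terms with a large index.} Let $P$ be a polynomial of degree at most $m$ in $m$ variables, with $P(0)=0$. Constants $C$ will depend only on $P$ and $x$. Expand $P(x)$ into multiples of terms
\[
x_{i_1}(p_1)\cdots x_{i_d}(p_d)z^{p_1+\dots+p_d}.
\]
In each term select one largest index $p$, the \emph{leading index}, and let $q$ be the sum of the others. The \emph{cost} of a term at time $n$ is the norm of its image under $T^n$. It is zero unless $p\ge n/m$. For large $n$ we may therefore assume that $p$ lies in a block or in a pattern, beyond the degrees of $g_1,\dots,g_m$. Let $\bar x(j)=\max_{i\le m}|x_i(j)|$.

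Suppose that $p$ lies in a block $k$ with $\gamma_k\ge2n$. By \eqref{concave} and Lemma \ref{dich}(a), $u_{p+q-n}/u_{p+q}\le e^{2\xi_k/3}$. By \eqref{beta}, all such terms together cost at most
\begin{equation}\label{T1}
C\sum_{\gamma_k\ge2n}\beta_k(0)e^{2\xi_k/3}\le C\sum_{\gamma_k\ge2n}e^{-\xi_k/4},
\end{equation}
which tends to $0$ as $n\to\infty$.

Suppose that $p\in\mathcal C$. By \eqref{Omega}, $\sum_{j\le p}\Omega(j)^2\bar x(j)e^{s_pj}\le C$. Hence the coefficients $G_p(q)$ of $\sum_{d=0}^{m-1}\big(\sum_{j\le p}\bar x(j)e^{s_pj}z^j\big)^d$ satisfy
\begin{equation}\label{G}
\sum_q\Omega(q)^2G_p(q)\le C.
\end{equation}
By \eqref{concave}, the terms with given $p$ and $q$, $p+q\ge n$, cost at most
\begin{equation}\label{T2}
C\,\frac{\bar x(p)}{u_p}\,G_p(q)\,u_{p+q-n}.
\end{equation}
In particular, for $p\ge n$ the terms with leading index $p$ cost at most $C\bar x(p)u_{p-n}/u_p$.

\emph{Step 5: visits inside the blocks.} Fix $l$. We claim that for large active $k$ every point $n$ of the set $E_l$ of the $k$-th block is a good time. Expand $x^\alpha$, $\alpha\in\Lambda_l$, as in Step 4.

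The terms with leading index below $n_k$ add up to $(f+h)^\alpha$, and $|f_i+h_i|_{t_k}\le3e^{\sqrt{\xi_k}}$. If $r_k\ge1/\delta_l$ and $j\ge\delta_l\gamma_k$, then $u_j/u_{n+j}\le\exp((1+r_k^{-2})t_kn)$. So these terms contribute at most
\[
3^l\exp\big(l\sqrt{\xi_k}+(r_k^{-1}-\delta_l)\xi_k\big)
\]
to the series in \eqref{tail}. All other terms have leading index $p\ge n_k\ge2n$. Those led by a block are covered by \eqref{T1}. Those led by a pattern cost at most $C\sum_{j\ge n}\Omega(j)u_j$, since $\Omega(p)\le2\Omega(p-n)$. All three bounds tend to $0$ as $k\to\infty$, which proves the claim.

\emph{Step 6: visits inside $\mathcal C$.} Assume that $F=(\partial_iP)(x)\ne0$ for some $i\le m$. Let $y\neq0$ be a rational polynomial and $\varepsilon>0$. We claim that there is $\mu$ such that, for large $k$,
\begin{equation}\label{visit}
\|T^nP(x)-y\|_1<5\varepsilon\quad\text{for all }n\in A'_\mu\cap[2mn_k,\gamma_{k+1}/2].
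\end{equation}

Let $b=\deg y$ and $[f]=\sum_{j\ge-b}|f(j)|u_{j+b}$. For any Laurent polynomial $Q$, the fact that $u_{n+1}/u_n\to1$ gives
\begin{equation}\label{mult}
\limsup_{n\to\infty}\|T^n(QS^ny)-y\|_1\le C_y[Q-1],
\end{equation}
where $C_y$ depends only on $y$ and $w$. Moreover, $\inf_R[FR-1]=0$, the infimum being over rational Laurent polynomials. Otherwise the Hahn--Banach theorem gives a non-zero sequence $\eta(j)=O(u_{j+b})$, $j\ge-b$, with $\sum_j\eta(j)F(j-a)=0$ for all $a\in\mathbb Z$. Then $\eta(z)F(1/z)=0$ on the unit circle. This is impossible, because $z^b\eta$ and $F$ are non-zero functions in the disc algebra and so cannot vanish on an arc. Choose $R$ with $C_y[FR-1]<\varepsilon$, and let $(i_\mu,R_\mu,y'_\mu)=(i,R,y)$.

Let $k$ be large and $n$ as in \eqref{visit}. There is a pattern at $n$, and all integers of $[n/m,n]$ lie in $\mathcal C$. Terms led by a block $j\le k$ cost nothing, and terms led by a later block cost less than $\varepsilon$ by \eqref{T1}. By \eqref{far} and \eqref{T2}, terms led by a later pattern cost at most
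\[
C\sum_{j\ge N_\mu}\Omega(j)u_j\le C/\Omega(N_\mu).
\]

For terms led by an earlier pattern we have $p_0\le p<n$, where $p_0=\lceil n/m\rceil$. For such $p$ we have $G_p\le G$, where $G$ is defined like $G_p$ from the numbers $\bar x(j)\exp(js_{\max(j,p_0)})$, $j\le n$. This $G$ also satisfies \eqref{G}. Indeed, the indices $j\le p_0$ are handled by \eqref{Omega} at $p_0$. For $p_0<j\le n$ the sequence $u_ae^{as_j}$ decreases on $a\le j$, so \eqref{Omega} at $j$, restricted to $j/2\le a\le j$, gives $\Omega(j)^3u_je^{js_j}\le C/j$. These bounds have a bounded sum over $n/m<j\le n$. Now a non-zero cost requires $q\ge n-p\ge N_\mu$. By \eqref{far} and \eqref{T2}, the total cost is at most
\[
C\sum_{q\ge N_\mu}\Omega(q)G(q)\sum_ju_j\le C/\Omega(N_\mu).
\]
We fix $\mu$ so large that the last two costs are each less than $\varepsilon$.

There remain the terms led by the pattern at $n$. By \eqref{G} and \eqref{T2}, those in which another index exceeds $K$ cost at most $C(2d_\mu+1)Y'_\mu/\Omega(K)^2$. For large $n$ the others add up to $F_KRS^ny$, where $F_K$ is the value of $\partial_iP$ at the truncations of the $x_j$ to $[0,K]$. Since $F_K\to F$ in $\ell^1$, we can fix $K$ so that this cost and $C_y[F_KR-1]$ are both less than $\varepsilon$. Now \eqref{mult} gives \eqref{visit}.

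\emph{Step 7: conclusion.} Let $P$ be as in Step 6, let $U\ne\varnothing$ be open, and let $V(N)=\card\{n\le N:T^nP(x)\in U\}$. By Step 5 with \eqref{good} and \ref{B2}, and by Step 6, there are $c'>0$ and $\rho>4$ such that, for large $k$,
\[
V(N)\ge c'N\quad\text{if }\rho\gamma_k\le N\le n_k\text{ or }\rho n_k\le N\le\gamma_{k+1}.
\]
If $\rho^2\gamma_k\le N\le\gamma_{k+1}$, then either $N$ itself lies in one of these ranges, or $n_k$ does and $n_k<N<\rho n_k$. Thus $V(N)\ge c'N/\rho$. Since $r_k\to\infty$, this also applies to $\gamma_k$, as the end point of the previous stage. Hence $V(N)\ge c'N/\rho^3$ for all large $N$, and $P(x)\in FHC(T)$.

It remains to remove the assumption of Step 6. We show by induction on the degree that $Q(x)\ne0$ for every non-zero polynomial $Q$. This is clear for constants. Otherwise some $\partial_iQ$ is non-zero and of lower degree, so $(\partial_iQ)(x)\ne0$. By the above, $Q(x)-Q(0)$ is frequently hypercyclic, hence not constant, and so $Q(x)\ne0$. Thus every non-constant $P$ satisfies the assumption.
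\end{proof}

\section{Obstructions and monotone weights on $H(\C)$}\label{s4}

Let $X=\ell^1$ or $X=H(\C)$, and suppose that all powers of $f\in X$ are frequently hypercyclic. The $\ell^1$-norm $\|\cdot\|_1$ is continuous on $X$. Considering the visits of $f$ near $e_0$, we find an integer $K_0$ such that, for all large $N$,
\begin{equation}\label{lower}
|f(q)|\ge u_q/2\quad\text{for some }q\in[N,K_0N].
\end{equation}
Likewise, for each $m$ there is $K$ such that for all large $p$ some $n\in[p/K,p/2]$ satisfies $\|T^nf^m\|_1\le1$, and therefore
\begin{equation}\label{upper}
|f^m(p)|\le\exp\big(-(s_{p-n+1}+\dots+s_p)\big).
\end{equation}
We first deduce that the weights cannot suddenly become much larger and stay so.

\begin{lemma}\label{jump}
Under these assumptions there is $L\ge2$ such that, for all large $N$,
\[
\min_{2N\le p\le LN}s_p\le\frac LN\Big(\max_{0\le q\le N}\phi(q)+\log N\Big).
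\]
\end{lemma}

\begin{proof}
Let $m=8K_0$, and let $K$ serve in \eqref{upper} for both $f$ and $f^m$. Write $\min_{2N\le p\le8mN}s_p=2Kt$; we may assume that $t>0$. Then $|f(p)|,|f^m(p)|\le e^{-2tp}$ for $4N\le p\le8mN$.

Let $F$ be the truncation of $f$ to $[0,8mN]$. With constants $C$ independent of $N$ we have $|F|_{2t}\le CNe^{8tN}$. Since $F^m$ and $f^m$ agree on $[0,8mN]$,
\[
|F^m|_t\le\|f\|_1^me^{4tN}+8mN+e^{-8mtN}|F|_{2t}^m\le(CN)^me^{4tN}.
\]
By \eqref{lower} choose $q\in[N/K_0,N]$ with $|f(q)|\ge u_q/2$. Cauchy's inequality gives
\[
\tfrac12u_qe^{tq}\le\max_{|z|=e^t}|F(z)|\le|F^m|_t^{1/m}\le CNe^{4tN/m}\le CNe^{tq/2}.
\]
Hence $tN/(2K_0)\le\phi(q)+\log(2CN)$, and $L=\max(8m,8KK_0)$ will do.
\end{proof}

It follows that monotonicity cannot be dropped from Theorem \ref{ell1}.

\begin{example}\label{counter}
Let $N_k=(k!)^2$. Put $w_n=e$ if $N_k<n\le kN_k$ for some $k$, and $w_n=\exp(n^{-1/2})$ otherwise. Then $\phi(n)\ge\sqrt n$, so $B_w$ is chaotic, mixing and frequently hypercyclic on $\ell^1$. However,
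\[
\phi(N_k)\le2\sqrt{N_k}+(k-1)N_{k-1}=o(N_k),
\]
while $s_p=1$ for $2N_k\le p\le kN_k$. By Lemma \ref{jump}, no vector has all its powers in $FHC(B_w)$. In particular, $B_w$ has no frequently hypercyclic algebra.
\end{example}

On $H(\C)$ there is an obstruction even for monotone weights, and Theorem \ref{main} turns out to be sharp for them.

\begin{theorem}\label{entire}
Let $B_w$ be a weighted backward shift on $H(\C)$ such that $(|w_n|)_n$ is monotone, and let $s_n=\log|w_n|$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B_w$ has a dense free frequently hypercyclic algebra;
\item some entire function has all its powers in $FHC(B_w)$;
\item $s_n\to\infty$, $s_{2n}=O(s_n)$, and for every integer $\lambda\ge2$ the set $\{n:s_{\lambda n}\le2s_n\}$ is log-syndetic.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If $w$ is bounded, then $(T^nf)(0)\to0$ for every entire $f$, so we may assume that $s_n$ increases to $\infty$. Extended by linear interpolation, $\phi$ is convex and superadditive, and $\sigma(y)=\phi(y)/y$ is non-decreasing. Thus $\tau(n)=\sigma(n)$. For large $n$,
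\begin{equation}\label{compare}
\tfrac13s_{\lceil n/2\rceil}\le\sigma(n)\le s_n.
\end{equation}

Say that a non-decreasing, eventually positive sequence $(a_n)_n$ is \emph{slow} if there is $A$ such that $\{n:a_{\lambda n}\le Aa_n\}$ is log-syndetic for every integer $\lambda\ge2$. In that case every $A'>1$ works as well. Indeed, if $(A')^M\ge A$ and $a_{\lambda^Mn}\le Aa_n$, then $a_{\lambda n'}\le A'a_{n'}$ for one of $n'=n,\lambda n,\dots,\lambda^{M-1}n$. If $s_{2n}=O(s_n)$, then $s_n$ and $\sigma(n)$ are comparable by \eqref{compare}, so one of these sequences is slow exactly when the other is.

Assume (c). Conditions \ref{W1} and \ref{W2} follow from \eqref{compare}. Since $\sigma$ is slow, the set of $n$ with $\sigma(\lambda^2n)\le(1+1/\lambda)\sigma(n)$ is log-syndetic, and $\lambda n$ is $\lambda$-flat for these $n$. Theorem \ref{main} gives (a).

Assume that $f$ is as in (b). Lemma \ref{jump} gives $s_{2N}\le L(\sigma(N)+1)=O(s_N)$ for large $N$. It remains to show that $\sigma$ is slow. By \eqref{upper} there are $a\in(0,1]$ and $C$ with $|f(p)|\le Ce^{-a\phi(p)}$ for all $p$. By convexity,
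\begin{equation}\label{power}
|f^m(p)|\le C^m(p+1)^m\exp\big(-ap\,\sigma(p/m)\big),\qquad p\ge1.
\end{equation}
Given $\lambda$, choose $M$ with $2^M\ge8K_0\lambda$, and put $m=4K_0\lambda^M$. The integers $n$ with $\|T^nf^m\|_1\le1$ form a log-syndetic set. For such an $n$, if it is large, \eqref{lower} gives $q\in[4n/m,4K_0n/m]$ with $|f(q)|\ge u_q/2$. We claim that
\begin{equation}\label{alt}
\sigma(\lambda q)\le\frac4a\sigma(q)\quad\text{or}\quad\sigma(n)\le8K_0\lambda\,\sigma(q).
\end{equation}

Suppose that both inequalities fail, and let $t=2\sigma(q)\geq1$. By Cauchy's inequality,
\[
|f^m|_t\ge\big(|f(q)|e^{tq}\big)^m\ge2^{-m}e^{m\phi(q)}.
\]
To bound $|f^m|_t$ from above we split the sum into three parts. The indices $p<n$ contribute at most $\|f\|_1^me^{tn}\le\|f\|_1^me^{m\phi(q)/2}$. Next, $\|T^nf^m\|_1\le1$ and superadditivity give $\sum_{p\ge n}|f^m(p)|\le e^{-\phi(n)}$. Since $tm\lambda q\le8K_0\lambda n\sigma(q)\le\phi(n)$, the indices $n\le p\le m\lambda q$ contribute at most $1$. Finally, for $p>m\lambda q$ we have $a\sigma(p/m)\ge2t$, so by \eqref{power} these indices contribute at most $C^m\sum_p(p+1)^me^{-p}$. For large $n$ the upper and lower bounds are incompatible. This proves \eqref{alt}.

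In the second case of \eqref{alt} we have $\sigma(\lambda^Mq)\le\sigma(n)\le2^M\sigma(q)$, so that $\sigma(\lambda q')\le2\sigma(q')$ for some $q'=\lambda^jq$ with $j<M$. In both cases, then, $[n/m,n]$ contains an integer $q'$ with $\sigma(\lambda q')\le(4/a)\sigma(q')$. As $a$ does not depend on $\lambda$, the sequence $\sigma$ is slow.
\end{proof}

We close with two families of chaotic shifts that show where the threshold lies. Both are decided by condition (c).

\begin{corollary}
On $H(\C)$, the shift with weights $w_n=\exp(a(\log n)^b)$, $a,b>0$, has a dense free frequently hypercyclic algebra. The shift with weights $w_n=\exp(n^b)$, $0<b\le1$, has no frequently hypercyclic algebra.
\end{corollary}

\begin{corollary}
Let $|\mu|\ge1$. The operator $(Tf)(z)=f'(\mu z)$ on $H(\C)$, which is the shift with weights $w_n=n\mu^{n-1}$, has a frequently hypercyclic algebra if and only if $|\mu|=1$.
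\end{corollary}

\end{document}
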